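\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\G{\mathfrak{G}}
\def\SVRT{{\rm SVRT}}
\def\PD{{\rm PD}}
\def\wt{{\rm wt}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large {\bf A Sorting Proof of the Set-valued Rothe Tableau Formula\\[2mm]
for Grothendieck Polynomials}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fan and Guo proved that set-valued Rothe tableaux generate the double
Grothendieck polynomial of a permutation $w$ exactly when $w$ avoids the
pattern 1432. In this paper, we give a short and self-contained proof of their
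theorem. We read a pipe dream as a sequence of comparisons of adjacent letters,
and call it regular if the letters to the left of each compared pair form a
prescribed set. For every $w$, the set-valued Rothe tableaux are the
timetables of the regular pipe dreams. Both directions of the theorem follow,
because $w$ has an irregular pipe dream if and only if it contains 1432.
\end{abstract}

\section{Introduction}

The double Grothendieck polynomials $\G_w(\x,\y)$ of Lascoux and
Sch\"utzenberger \cite{LaSh}, one for each permutation $w=w_1\cdots w_n$ in the
symmetric group $S_n$, represent the Schubert classes in the equivariant
$K$-theory of the flag manifold. Fomin and Kirillov \cite{FoKi} expressed each
of them as a sum over objects now called pipe dreams. For special
permutations there are also formulas in terms of Buch's set-valued tableaux
\cite{Bu}. Knutson, Miller and Yong \cite{KnMiYo} treated the 2143-avoiding
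permutations, and Matsumura \cite{Mat} the 321-avoiding ones.

Fan and Guo \cite{FaGu} extended Matsumura's formula by filling the Rothe
diagram, and they determined exactly when the resulting formula holds. To state
their theorem, we fix some notation. An {\it inversion} of $w$ is a pair of
letters $(b,a)$ with $b>a$ and $b$ to the left of $a$, and $\ell(w)$ is the number of
inversions. The {\it Rothe diagram} of $w$ is the set of squares
\[
D(w)=\{(i,j)\,|\,w_i>j,\ w^{-1}(j)>i\},
\]
in matrix coordinates. Its square $(i,j)$ corresponds to the inversion $(w_i,j)$.
We say that $w$ {\it contains 1432} if it has a subsequence $d\,c\,b\,a$ with
$d<a<b<c$, and that it is {\it 1432-avoiding} otherwise.

Let $\SVRT(w)$ be the set of {\it flagged set-valued Rothe tableaux} of shape $D(w)$.
Such a tableau $T$ assigns to each square $(i,j)\in D(w)$ a nonempty set
$T(i,j)\subseteq\{1,\ldots,i\}$, in such a way that for squares of $D(w)$,
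\[
\min T(i,j)\geq \max T(i,j')\ \text{ if } j<j',\qquad
\max T(i,j)<\min T(i',j)\ \text{ if } i<i'.
\]
Put $|T|=\sum_{(i,j)}|T(i,j)|$, $x\oplus y=x+y-xy$, and
$m_{ij}(w)=|\{(i,k)\in D(w)\,|\,k\leq j\}|$.

\begin{theorem}[\mdseries{Fan--Guo \cite[Theorem 1.1]{FaGu}}]\label{main}
A permutation $w\in S_n$ is 1432-avoiding if and only if
\begin{equation}\label{formula}
\G_w(\x,\y)=\sum_{T\in\SVRT(w)}(-1)^{|T|-\ell(w)}
\prod_{(i,j)\in D(w)}\ \prod_{t\in T(i,j)}(x_t\oplus y_{m_{ij}(w)+i-t}).
\end{equation}
\end{theorem}

The proof of \eqref{formula} in \cite{FaGu} is an induction in the style of Wachs
\cite{Wa}. It divides the tableaux of two neighboring permutations into
equivalence classes, factors the generating function of each class, and matches
the classes under a divided difference operator by means of an identity from
\cite{Mat}. The converse is proved separately, from the balanced labeling formula
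of Fomin, Greene, Reiner and Shimozono \cite{FoRe}.

Our purpose is to replace both arguments by one bijection, valid for all
permutations. A pipe dream builds $w$ from $12\cdots n$ by comparing adjacent
letters in successive rounds. We call it regular if, whenever $w_i$ is compared
with a smaller letter $j$, the letters to their left are exactly those in
\[
\{w_1,\ldots,w_{i-1}\}\cup\{1,\ldots,j-1\}.
\]
This one condition yields the row inequalities, the column inequalities and
the subscript of $y$ in \eqref{formula}. The only other ingredient is the
Fomin--Kirillov formula, and we include its short proof, so that nothing is assumed beyond the
definition of $\G_w(\x,\y)$.

The idea of comparing these tableaux with pipe dreams is not new. Bijections of
this kind appear in \cite{KnMiYo} for Grassmannian permutations and in
\cite[Remark 5.6]{AnChTa} for 321-avoiding permutations. Huang and Striker
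\cite[Remark 5.23]{HuSt} remarked, without giving a proof, that the tableaux of Fan and
Guo are in direct bijection with pipe dreams. The closest result is due to Gao
\cite[Theorem 4.1]{Gao}: the reduced pipe dreams of $w$ are connected by simple
ladder moves if and only if $w$ avoids 1432. It is a counterpart, for reduced pipe
dreams, of our Lemmas \ref{avoid} and \ref{contain}, and the count
\eqref{size} below also occurs in \cite{Gao}. Recording the row in which each
pair of pipes crosses is the device behind the inversions tableaux of
Axelrod-Freed \cite{Ax}, again for reduced pipe dreams; she attributes an
equivalent construction to Kelly. What we add is the regularity condition,
and with it a direct argument that covers reduced and nonreduced pipe dreams at
once and needs no local moves.

\section{Proof of Theorem \ref{main}}

Write $G_w(\x,\y)$ for the right-hand side of \eqref{formula}. The two
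directions of Theorem \ref{main} are the following statements.

\begin{theorem}\label{if}
For every 1432-avoiding $w$, we have $\G_w(\x,\y)=G_w(\x,\y)$.
\end{theorem}

\begin{theorem}\label{onlyif}
For every $w$ containing 1432, we have $\G_w(\x,\y)\neq G_w(\x,\y)$.
\end{theorem}

Both will be read off from formula \eqref{difference} for the difference of the two polynomials.

\subsection{Isobaric divided differences and pipe dreams}

Let $ws_r$ be $w$ with its letters in positions $r$ and $r+1$ exchanged, and let
$s_rf$ be $f$ with $x_r$ and $x_{r+1}$ exchanged. Set
\[
\pi_rf=\frac{(1-x_{r+1})f-(1-x_r)s_rf}{x_r-x_{r+1}}.
\]
The double Grothendieck polynomials are determined by
$\G_{n\cdots21}=\prod_{t+q\leq n}(x_t\oplus y_q)$ and by $\G_w=\pi_r\G_{ws_r}$ for
$w_r<w_{r+1}$.

A {\it pipe dream} is a subset $P$ of the staircase
$\{(t,q)\,|\,t,q\geq1,\ t+q\leq n\}$. We regard it as a sorting procedure, which
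starts from the word $12\cdots n$ and runs in {\it rounds} $t=1,\ldots,n-1$. In round
$t$, take the squares $(t,q)\in P$ from right to left. For each of them, put the
letters in positions $p=t+q-1$ and $p+1$ into decreasing order. We say that these
two letters {\it meet at position $p$}, whether or not they are exchanged. Thus round
$t$ consists of meetings at an arbitrary strictly decreasing sequence of positions in
$\{t,\ldots,n-1\}$.

Let $\PD(w)$ be the set of pipe dreams whose final word is $w$, and for $P\in\PD(w)$ put
\[
\wt(P)=(-1)^{|P|-\ell(w)}\prod_{(t,q)\in P}(x_t\oplus y_q).
\]
The next theorem and its proof are due to Fomin and Kirillov. The proof is not
used later.

\begin{theorem}[\mdseries{Fomin--Kirillov \cite{FoKi}}]\label{FK}
For all $w\in S_n$, we have $\G_w(\x,\y)=\sum_{P\in\PD(w)}\wt(P)$.
\end{theorem}

\pf On the $\mathbb{Q}(\x,\y)$-vector space with basis $S_n$, let $u_p$ act from the
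right by $vu_p=vs_p$ if $v_p<v_{p+1}$, and $vu_p=-v$ otherwise. A product of $k$ such
operators sends $v$ to $(-1)^{k-\ell(v')+\ell(v)}v'$, where $v'$ results from the
corresponding meetings. Hence $u_p^2=-u_p$, the operators $u_p$ and $u_{p'}$ commute
for $|p-p'|>1$, and $u_pu_{p+1}u_p=u_{p+1}u_pu_{p+1}$, as both sides sort three
consecutive letters. For $R_p(\alpha)=1+\alpha u_p$, expanding gives
$R_p(\alpha)R_p(\beta)=R_p(\alpha\oplus\beta)$ and
\begin{equation}\label{YB}
R_p(\alpha)R_{p+1}(\alpha\oplus\beta)R_p(\beta)
=R_{p+1}(\beta)R_p(\alpha\oplus\beta)R_{p+1}(\alpha).
\end{equation}
Let $A_t=R_{n-1}(x_t\oplus y_{n-t})\cdots R_t(x_t\oplus y_1)$, with $A_n=1$, and let
$F=(12\cdots n)A_1\cdots A_n$. The coefficient $F_w$ of $w$ in $F$ is
$\sum_{P\in\PD(w)}\wt(P)$. Only the full staircase produces $n\cdots21$, so
$F_{n\cdots21}=\G_{n\cdots21}$.

Fix $r<n$, and set $\beta=(x_{r+1}-x_r)/(1-x_r)$, so that
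$(x_r\oplus y_q)\oplus\beta=x_{r+1}\oplus y_q$. Commuting distant factors gives
\[
A_rA_{r+1}=R_{n-1}(x_r\oplus y_{n-r})
\prod_{q=n-r-1}^{1}R_{r+q-1}(x_r\oplus y_q)\,R_{r+q}(x_{r+1}\oplus y_q),
\]
where $q$ decreases from left to right. Multiply on the right by $R_r(\beta)$, and
use \eqref{YB} to move this factor leftward through the pairs. Each step exchanges
$x_r$ and $x_{r+1}$ in one pair. The factor emerges as $R_{n-1}(\beta)$, and turns the
first factor into $R_{n-1}(x_{r+1}\oplus y_{n-r})$. Since $R_r(\beta)$ commutes with
$A_t$ for $t\geq r+2$, we obtain $s_rF=FR_r(\beta)$, and therefore $\pi_rF=F+Fu_r$. For
$w_r<w_{r+1}$, the coefficient of $ws_r$ in this identity is $\pi_rF_{ws_r}=F_w$.
Hence $F_w=\G_w$ for all $w$. \qed

\medskip
We shall use three immediate properties of the sorting procedure.
\begin{itemize}
\item[(P1)] Two letters stand in increasing order until they first meet, and in
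decreasing order from then on. So for $P\in\PD(w)$, the pairs that meet are the
inversions of $w$, and every inversion of an intermediate word is an inversion of $w$.

\item[(P2)] For $P\in\PD(w)$, the word begins with $w_1\cdots w_t$ after round $t$, and
these letters have no further meetings. Indeed, later rounds do not touch the first
$t$ positions.

\item[(P3)] In each round, a letter meets a larger letter at most once. Indeed, such a
meeting at position $p$ leaves it in position $p+1$, which the rest of the round does not touch.
\end{itemize}

\subsection{Regular pipe dreams}

In this subsection $w$ is arbitrary. For $(i,j)\in D(w)$, let
\[
L_{ij}=\{w_1,\ldots,w_{i-1}\}\cup\{1,\ldots,j-1\}.
\]
This set contains neither $w_i$ nor $j$. A letter $k<j$ lies outside
$\{w_1,\ldots,w_{i-1}\}$ exactly when $(i,k)\in D(w)$, so
\begin{equation}\label{size}
|L_{ij}|=(i-1)+(m_{ij}(w)-1).
\end{equation}

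\begin{defi}
Let $P\in\PD(w)$ and $(i,j)\in D(w)$. A meeting of $w_i$ and $j$ is regular if the set
of letters to the left of the pair is $L_{ij}$. The pipe dream $P$ is regular if all its
meetings are regular, and irregular otherwise. The timetable of $P$ is the filling
$T_P$ of $D(w)$ in which $T_P(i,j)$ is the set of rounds in which $w_i$ meets $j$.
\end{defi}

For example, $P=\{(1,4),(1,3),(1,1),(2,2),(2,1),(3,1)\}$ is a regular pipe dream of
$w=25314$. Its meetings are underlined below, with the rounds written above the arrows:
\[
123\underline{45}\xrightarrow{1}12\underline{35}4\xrightarrow{1}\underline{12}534
\xrightarrow{1}21\underline{53}4\xrightarrow{2}2\underline{15}34
\xrightarrow{2}25\underline{13}4\xrightarrow{3}25314.
\]
The three nonempty rows of its timetable are
\[
\begin{array}{|c|c|c|c|}
\hline
\{1\}&\phantom{\{1\}}&&\\ \hline
\{2\}&&\{1,2\}&\{1\}\\ \hline
\{3\}&&&\\ \hline
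\end{array}\ .
\]

\begin{theorem}\label{bijection}
For every $w\in S_n$, the map $P\mapsto T_P$ is a bijection from the regular pipe dreams
in $\PD(w)$ to $\SVRT(w)$. The squares of $P$ correspond one-to-one to the entries of $T_P$,
the entry $t$ of $T_P(i,j)$ corresponding to $(t,\,m_{ij}(w)+i-t)$.
\end{theorem}

\pf Let $P$ be regular. By (P1) and (P2), each $T_P(i,j)$ is a nonempty subset of
$\{1,\ldots,i\}$. Let $(i,j),(i,j')\in D(w)$ with $j<j'$. Whenever $w_i$ meets $j'$,
the letter $j\in L_{ij'}$ is to the left of $w_i$, so it has not yet met $w_i$. This gives
the row inequality. Let $(i,j),(i',j)\in D(w)$ with $i<i'$. Whenever $w_i$ meets $j$,
the letter $w_{i'}\notin L_{ij}$ is to the right of $j$, so it has not yet met $j$. This gives
the column inequality, which is strict by (P3). Thus $T_P\in\SVRT(w)$.

By (P3), distinct meetings give distinct entries. By \eqref{size}, a meeting of $w_i$
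and $j$ takes place at position $m_{ij}(w)+i-1$, so in round $t$ it comes from the square
$(t,\,m_{ij}(w)+i-t)$. This proves the second assertion and the injectivity.

For surjectivity, let $T\in\SVRT(w)$. List its entries in increasing order, taking
equal entries (which lie in distinct columns) from right to left. Suppose that
$(i,j)$ and $(i',j')$ are distinct squares of $D(w)$ with $i'\leq i$ and $j'\geq j$.
If $i'<i$, then $(i',j)\in D(w)$, and so
\begin{equation}\label{NE}
\max T(i',j')\leq\max T(i',j)<\min T(i,j).
\end{equation}
Together with the row inequality for $i'=i$, this shows that
\begin{itemize}
\item[$(*)$] all entries of a square are listed before all entries of any other square
weakly southwest of it.
\end{itemize}

To the entry $t$ of $T(i,j)$, assign a meeting in round $t$ at position $|L_{ij}|+1$.
This position lies in $\{t,\ldots,n-1\}$, because $t\leq i$ and $|L_{ij}|\leq n-2$. If $t$ occurs in both
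$(i,j)$ and $(i',j')$ with $j<j'$, then $i\leq i'$ by \eqref{NE}, so
$L_{ij}\subsetneq L_{i'j'}$. Hence the positions strictly decrease within each round, and
the list describes the successive meetings of a pipe dream $P$.

We show by induction along the list that an entry of $T(i,j)$ produces a meeting of $w_i$ and
$j$, with the set $L_{ij}$ to their left. Call a square of $D(w)$ {\it used} if it
contains an earlier entry of the list. By induction and (P1), the inversions of the current
word are the inversions of $w$ whose squares are used. By $(*)$, among the squares of
$D(w)$ other than $(i,j)$, those weakly northeast of $(i,j)$ are used and those weakly southwest are not.
Let $z=w_h$ be a letter other than $w_i$ and $j$.

\medskip\noindent
Case 1: $z<j$. An inversion $(w_i,z)$ or $(j,z)$ of $w$ has its square weakly southwest of
$(i,j)$. So $z$ is to the left of both $w_i$ and $j$.

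\medskip\noindent
Case 2: $z>j$ and $h<i$. The square $(h,j)$ is used. If $z>w_i$, then $(h,w_i)$ is used,
and if $z<w_i$, then $(w_i,z)$ is not an inversion of $w$. So $z$ is to the left of both.

\medskip\noindent
Case 3: $z>j$ and $h>i$. The square $(h,j)$ is not used. If $z<w_i$, then $(i,z)$ is used,
and if $z>w_i$, then $(z,w_i)$ is not an inversion of $w$. So $z$ is to the right of both.

\medskip
The letters in Cases 1 and 2 form $L_{ij}$. Hence $w_i$ and $j$ occupy the positions
$|L_{ij}|+1$ and $|L_{ij}|+2$, which completes the induction. In the end all squares are used,
so the final word is $w$. Thus $P$ is a regular pipe dream of $w$ with $T_P=T$. \qed

\medskip
Theorem \ref{bijection} says that $G_w(\x,\y)$ is the sum of $\wt(P)$ over the regular
$P\in\PD(w)$. In view of Theorem \ref{FK}, every permutation $w$ satisfies
\begin{equation}\label{difference}
\G_w(\x,\y)-G_w(\x,\y)=\sum_{P\in\PD(w)\ \text{irregular}}\wt(P).
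\end{equation}

\subsection{Proof of Theorem \ref{if}}

We first note that small letters have no freedom of movement.

\begin{lemma}\label{small}
Let $P\in\PD(w)$, and suppose that $w_1,\ldots,w_t>k\geq1$. Then each meeting in round $t$
is regular or takes place to the right of the letter $k$.
\end{lemma}

\pf We show by induction on $t$ that round $t$ starts from a word beginning with
$w_1\cdots w_{t-1}\,12\cdots k$. This is clear for $t=1$. If it holds for $t$, then $w_t$
starts the round in a position at least $t+k$, and by (P2) it ends the round in position $t$. So the
last $k$ meetings of the round are at positions $t+k-1,\ldots,t$, and each moves $w_t$ to the
left. The earlier meetings are at positions at least $t+k$, to the right of $k$. Thus
in the last $k$ meetings $w_t$ passes $j=k,\ldots,1$ in turn, with $w_1,\ldots,w_{t-1},1,\ldots,j-1$
to the left of the pair. These meetings are regular, and afterwards the word
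begins with $w_1\cdots w_t\,12\cdots k$. \qed

\begin{lemma}\label{avoid}
If $w$ is 1432-avoiding, then every $P\in\PD(w)$ is regular.
\end{lemma}

\pf Suppose that a meeting of $w_i$ and $j$ in round $t$ is not regular, where
$(i,j)\in D(w)$. By (P2), $t\leq i$. Some third letter $z=w_h$ is on the wrong side of the pair.
In each of the three possible cases we use (P1): an inversion of the current word
is an inversion of $w$.

\medskip\noindent
Case 1: $z<j$, and $z$ is on the right. Then $w_i\,j\,z$ is a decreasing subsequence of $w$.

\medskip\noindent
Case 2: $z>j$, $h<i$, and $z$ is on the right. As $(w_i,z)$ is not an inversion of $w$,
we have $z>w_i$. So $z\,w_i\,j$ is a decreasing subsequence of $w$. Here $h\geq t$ by (P2).

\medskip\noindent
Case 3: $z>j$, $h>i$, and $z$ is on the left. Then $(z,j)$ is an inversion of $w$ and $(z,w_i)$
is not. So $w_i\,z\,j$ is a decreasing subsequence of $w$.

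\medskip
In every case, $w_t\cdots w_n$ has a decreasing subsequence of length three ending in
$k=\min(j,z)$. Since $w$ avoids 1432, no letter smaller than $k$ precedes this subsequence.
Hence $w_1,\ldots,w_t>k$, and Lemma \ref{small} places $k$ to the left of the pair. Then
$k\neq j$, so $z=k<j$ and we are in Case 1. But there $z$ is on the right, a contradiction. \qed

\medskip
By Lemma \ref{avoid}, the sum in \eqref{difference} is empty when $w$ is 1432-avoiding.
This proves Theorem \ref{if}.

\subsection{Proof of Theorem \ref{onlyif}}

To obtain an irregular pipe dream, we let the last two letters of a 1432 pattern meet too early.

\begin{lemma}\label{contain}
If $w$ contains 1432, then there is an irregular $P\in\PD(w)$ with $|P|=\ell(w)$.
\end{lemma}

\pf Choose a subsequence $w_h\,w_i\,b\,a$ of $w$ with $w_h<a<b<w_i$ and with $b-a$ minimal.
No letter $z$ of $w_i\cdots w_n$ satisfies $a<z<b$, for it could replace $b$ if it
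preceded $a$, and could replace $a$ otherwise. Write down $w_1\cdots w_{i-1}$, followed by the
remaining letters in increasing order. In this word $a$ and $b$ are adjacent; exchange them, and
call the result $v$. Every inversion of $v$ is an inversion of $w$.

Each letter of $v$ has at most $i-1$ larger letters to its left. This needs checking only for
$a$, which is preceded by $w_1,\ldots,w_{i-1}$ and by $b$, but exceeds $w_h$. So each column of
$D(v)$ has at most $i-1$ squares. Fill each column from the top with $\{1\},\{2\},\ldots\,$.
This filling lies in $\SVRT(v)$: if $(g,j),(g,j')\in D(v)$ with $j<j'$, then every square
$(g',j')\in D(v)$ with $g'<g$ gives a square $(g',j)\in D(v)$, whence the row inequality. By Theorem
\ref{bijection}, we can therefore reach $v$ with $\ell(v)$ meetings, all in rounds $1,\ldots,i-1$.

Now, in each round $t=i,\ldots,n-1$, move $w_t$ leftward to position $t$. To see that this is
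possible, assume inductively that the word begins with $w_1\cdots w_{t-1}$ and that all its
inversions are inversions of $w$. The letters that $w_t$ has to pass follow it in $w$, so they are
smaller than $w_t$. Each meeting is thus an exchange that creates a new inversion of $w$.
We obtain $P\in\PD(w)$ with $|P|=\ell(w)$.

In $P$, the letters $b$ and $a$ meet before round $i$. At that moment $w_i$ is to their right,
because $(w_i,b)$ is not an inversion of $v$. Since $w_i$ precedes $b$ in $w$, a regular meeting
would have $w_i$ on the left. So $P$ is irregular. \qed

\medskip
Set all $y_q=0$ in \eqref{difference}, and take the terms of degree $\ell(w)$. The right-hand
side becomes the sum of the monomials $\prod_{(t,q)\in P}x_t$ over the irregular $P\in\PD(w)$ with
$|P|=\ell(w)$. If $w$ contains 1432, this sum is nonzero by Lemma \ref{contain}. Hence
\eqref{formula} fails, and it fails already for the single Schubert polynomial, as was also shown in
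\cite{FaGu}. This proves Theorem \ref{onlyif}, and with it Theorem \ref{main}.

\end{document}
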